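# Percolation on preferential attachment networks: exact threshold, almost sure scaling limits and the critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bond percolation on preferential attachment networks with an arbitrary concave attachment rule in the finite-variance regime. We treat both the Dereich–Mörters model and the model with fixed outdegree, and we give an explicit formula for the threshold $p_c$. Below $p_c$, the largest clusters divided by an explicit power of $n$ converge almost surely to positive limits. At $p_c$ the same holds with the normalisation $\sqrt n/\log n$. In the critical window, which has width $(\log n)^{-2}$, the scaling limit is the critical one multiplied by an explicit deterministic factor.

## 1. Introduction

### 1.1 The models

Let $f:\mathbb N_0\to(0,\infty)$ be concave, hence nondecreasing. Write $\nabla g(k)=g(k+1)-g(k)$ and $\gamma=\lim_k\nabla f(k)$. The graph $G_n$ has vertex set $[n]$. We write $Z_v$ for the current indegree of $v$, and $f_v=f(Z_v)$.

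* **Model (DM)**, introduced by Dereich and Mörters [5]. Assume $f(k)\le k+1$ and start from one vertex. Vertex $n+1$ sends an edge to each $v\le n$ independently with probability $f_v/n$. Put $\theta=1$.
* **Model (FO)**, with fixed outdegree $m\ge2$. Start from any finite graph, with any initial values of the $Z_v$. Vertex $n+1$ sends $m$ edges one after the other, each to $v\le n$ with probability proportional to the current value of $f_v$. Put $\theta=1-1/m$.

For $z>\gamma$ define
$$h_z(k)=\sum_{l\ge k}\prod_{j=k}^l\frac{f(j)}{z+f(j)},\qquad \phi(z)=h_z(0),\qquad \mu_k=\frac1{1+f(k)}\prod_{j<k}\frac{f(j)}{1+f(j)} .$$
Model (FO) is unchanged when $f$ is multiplied by a constant. In that model we normalise $f$ so that $\phi(1)=m$. This is possible because $\phi$ decreases continuously from $\infty$ to $0$ (Section 2).

**We assume $\gamma<1/2$ throughout.** This covers every sublinear concave rule. In (DM) it is exactly the condition for a positive percolation threshold [6]. The Barabási–Albert model with weights "degree $+\,\delta$" has $\gamma=m/(2m+\delta)$, so the condition there is $\delta>0$.

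Each edge carries an independent uniform label and is *open* if the label is at most $p\in(0,1]$. *Clusters* are the components of the undirected open subgraph. Let $S_i(n,p)$ be the size of the $i$th largest cluster in $G_n$, and let $\chi(n,p)=\frac1n\sum_iS_i(n,p)^2$ be the susceptibility.

### 1.2 Previous results

* **Threshold.** Dereich and Mörters [6] characterised the threshold in (DM) by the spectral radii of a family of infinite-dimensional operators. Their criterion is explicit for affine $f$; otherwise they give explicit bounds. In (FO) the threshold is known for uniform attachment [3] and for affine $f$ [8]. The transition is known to have infinite order in several growing models [2, 3, 7].
* **Subcritical clusters.** Mörters and Schleicher [10] found the growth exponent of the largest cluster in a simplified model with independent edges. They conjectured that in preferential attachment graphs this exponent exceeds that of the maximal degree and tends to $1/2$ at criticality. Banerjee, Bhamidi, van der Hofstad and Ray [1] proved almost sure convergence of the rescaled largest cluster for uniform attachment with $m=2$. They announce a sequel on the subcritical phase for affine rules.
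* **Critical clusters.** Jorritsma, Maillard and Mörters [9] found the critical window for the model with independent edges. They proved that the largest cluster has order $\sqrt n/\log n$, in the sense of tightness, and that the susceptibility stays finite. Their bounds contain the factor $\sqrt\lambda/\sin\sqrt\lambda$ that appears below. They predict the same behaviour for genuine preferential attachment graphs.

### 1.3 Main result

For $\gamma<z<1-\gamma$ put
$$\psi(z)=\sum_k\mu_kf(k)\big(h_z(k+1)+h_{1-z}(k+1)\big),$$
$$D_p(z)=(1-p\phi(z))(1-p\phi(1-z))-\theta p^2\psi(z),$$
and define
$$p_c=\frac1{\phi(\frac12)+\sqrt{\theta\psi(\frac12)}},\qquad \alpha=\frac{4\sqrt{\theta\psi(\frac12)}}{|D_{p_c}''(\frac12)|}.$$
In (DM) it may happen that $p_c>1$. In that case only part (i) below applies.

**Theorem.** *In both models the following hold for every $i\ge1$.*

**(i) Subcritical phase.** *For $p<p_c$, the function $D_p$ has a unique zero $\rho=\rho(p)$ in $(\gamma,\frac12)$, and*
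$$n^{-\rho}S_i(n,p)\to\zeta_i(p)\quad\text{almost surely}.$$
*Moreover $\rho(p)\uparrow\frac12$ as $p\uparrow p_c$.*

**(ii) Critical point.**
$$\frac{\log n}{\sqrt n}\,S_i(n,p_c)\to\zeta_i(p_c)\quad\text{almost surely}.$$

*In both (i) and (ii), almost surely: $0<\zeta_i<\infty$; $\zeta_i\to0$ as $i\to\infty$; $\chi(n,p)$ tends to a finite constant $\chi(p)$; and some finite set of vertices meets every largest cluster at all times.*

**(iii) Critical window.** *If $\alpha(p_n-p_c)(\log n)^2\to\lambda\in(-\infty,\pi^2)$, then in probability*
$$\frac{\log n}{\sqrt n}\,S_i(n,p_n)\to\frac{\sqrt\lambda}{\sin\sqrt\lambda}\,\zeta_i(p_c),\qquad \big(\chi(p_c)-\chi(n,p_n)\big)\log n\to c_\chi\sqrt\lambda\cot\sqrt\lambda .$$
*Here $c_\chi>0$ is a constant, and the functions of $\lambda$ are continued analytically to $\lambda\le0$.*

**(iv) Supercritical phase.** *For $p>p_c$ there is $c(p)>0$ with $\liminf_n S_1(n,p)/n\ge c(p)$ almost surely.*

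By monotonicity in $p$, part (iii) describes the whole window. The quantity $S_1\log n/\sqrt n$ tends in probability to $0$ if $\lambda=-\infty$, and to $\infty$ if $\lambda\ge\pi^2$.

**What is new.** To our knowledge, (ii) and (iii) are the first determination of critical cluster sizes at a positive threshold in a network that attaches by degree. The existence of a scaling limit is new even for constant $f$, where (DM) is Dubins' model and [9] gives tightness. For nonlinear $f$, the formula for $p_c$ and part (i) are also new. For affine $f$, part (i) overlaps with [1] and with the work announced there. We do not determine cluster sizes above the window.

**Example.** For $f(k)=\gamma k+b$ and $d=\sqrt{\theta b(b+\gamma)}$, the formulas give
$$p_c=\frac{\frac12-\gamma}{b+d},\qquad \rho=\tfrac12-\sqrt{(\tfrac12-\gamma-pb)^2-p^2d^2},\qquad\alpha=(1-2\gamma)d .$$
The Barabási–Albert model has $b=\gamma(m+\delta)$. These values recover the affine thresholds of [6, 8], the exponent proved in [1], and the window of [9] for Dubins' model.

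### 1.4 Method

We count connected pairs of vertices according to their two degrees. This infinite matrix approximately solves a Riccati equation in logarithmic time. The equation has an exact factorisation, which yields $p_c$, $\rho$ and $\alpha$. At criticality its fixed point is unstable from one side, so early fluctuations are a danger. We remove them by closing all edges among the first $K$ vertices, and then show that the process follows the equation for all time. Reopening those edges merges only finitely many clusters.

Scalar equations for the susceptibility of growing graphs go back to [4]. The idea of deducing cluster growth from the susceptibility under a Yule clock is from [1]. The birth-process embedding in Lemma 2 is as in [11]. The factorisation is analogous to spectral factorisation in control theory. The proofs use only standard facts about martingales, Markov chains and evolution equations.

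## 2. Preliminaries

Constants $C,c>0$ may change from line to line. The *drift* and *variance rate* of a process are the time densities of its compensator and of its predictable quadratic variation. We use Doob's inequality and the following supermartingale bound. If $X\ge0$ has drift at most $a_tX_t+a'_t$ before a stopping time $\tau$, with $a,a'\ge0$ deterministic, then
$$\mathbb P\Big(\sup_{t\le\tau}X_t>x\Big)\le x^{-1}e^{\int a}\Big(\mathbb EX_0+\int a'\Big).\tag{1}$$

Let $Lg=f\nabla g$, and let $P_t$ be the corresponding pure birth semigroup. Put
$$\|g\|=\sup|g|/f,\qquad \|g\|_1=\|g\|+\sup|\nabla g|=\|g\|+\|Lg\|.$$
We call $g$ a *test function* if $\|g\|_1<\infty$.

Fix $\gamma'>\gamma$. For large $k_0$, the function $\tilde f=\max(f,f(k_0))$ satisfies $L\tilde f\le\gamma'\tilde f$. Also $Lf\ge\gamma f$. Hence $e^{\gamma t}f\le P_tf\le Ce^{\gamma't}f$. Summing over the jump times of the birth process gives $h_z=\int_0^\infty e^{-zt}P_tf\,dt$. It follows that
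$$\frac f{z-\gamma}\le h_z\le C_zf,\qquad Lh_z=zh_z-f.\tag{2}$$
The map $z\mapsto h_z$ is smooth in $\|\cdot\|_1$, and $h_z(k)$ is nondecreasing in $k$ and strictly decreasing in $z$.

The probability measure $\mu$ satisfies $\mu(g)=\int_0^\infty e^{-t}P_tg(0)\,dt$, so $\mu(f)=\phi(1)$. Since $\gamma<\frac12$, its product formula gives
$$\mu_kf(k)\le C(k+1)^{-2-c}.\tag{3}$$

**Lemma 1.** *Let $z>\gamma$, and let $\nu$ be a positive measure with $\nu(h_z)=1$. Put $\mathcal Ag=Lg+\nu(g)f-zg$. There are a positive semigroup $\Gamma_t$ with $\Gamma_th_z=h_z$, an invariant positive measure $\Pi$ with $\Pi(h_z)=1$, and $c_0>0$, such that for test functions $g$,*
$$\partial_t\Gamma_tg=\mathcal A\Gamma_tg=\Gamma_t\mathcal Ag\ \text{ pointwise},\qquad\Pi(\mathcal Ag)=0,$$
$$\|\Gamma_tg-\Pi(g)h_z\|_1\le Ce^{-2c_0t}\|g\|_1 .$$

*Proof.* Write $h=h_z$. By (2),
$$\frac{\mathcal A(hu)(k)}{h(k)}=\frac{f(k)h(k+1)}{h(k)}\nabla u(k)+\frac{f(k)}{h(k)}\sum_l\nu_lh(l)\big(u(l)-u(k)\big).$$
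This generates a nonexplosive Markov chain that is reset to a fixed law at rate $f/h\in[c,C]$. Two copies can be coupled at rate $c$, so the chain is uniformly exponentially ergodic. Conjugating its semigroup and stationary law by $h$ gives $\Gamma_t$, $\Pi$, and the decay in the norm $\|\cdot\|$.

Since $g/h$ and $\mathcal Ag/h$ are bounded, the identities follow from the backward equation and Dynkin's formula. Applying the decay to $\mathcal Ag$ as well gives the bound in $\|\cdot\|_1$. ∎

Let $\mu^n$ be the empirical indegree distribution of $G_n$.

**Lemma 2.** *There is $\eta\in(0,\frac1{18}]$ such that almost surely, for all large $n$,*
$$\sum_kf(k)^2|\mu^n_k-\mu_k|\le n^{-6\eta}.\tag{4}$$

*Proof.* For this proof only, use the following clocks. In (DM), a vertex arrives at rate $n$. In (FO), each $v\le n$ receives the next edge at rate $f_v$. Let $n_t$ be the number of vertices and $N_t(g)=\sum_vg(Z_v)$. In (FO), add $\frac img(0)$ to $N_t(g)$ when the incoming vertex has placed $i<m$ edges.

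Put $(f^\circ,h^\circ)=(1,1)$ in (DM) and $(f^\circ,h^\circ)=(f/m,h_1)$ in (FO). Let $\mathcal A^\circ g=Lg+g(0)f^\circ-g$. Then $N_t(g)$ has drift $N_t(\mathcal A^\circ g+g)+O(\|g\|_1)$. Since $\mathcal A^\circ h^\circ=0$ and $h^\circ\asymp f^\circ$, we get $\mathbb EN_t(f^\circ)\le Ce^t$.

Almost surely $n_t\asymp e^t$. In (DM), $n_t$ is a Yule process. In (FO), $N_t(h_1)\asymp n_t$, and $\log N_t(h_1)-t$ has drift and variance rate $O(1/n_t)$. It converges because $\mathbb E\int dt/n_t\le C\sum n^{-2}$.

Choose $q>2$ and $q'$ with $q\gamma<q'<1$, and put $V(k)=(k+1)^q$. Since $LV\le q'V+C$, the drift of $N_t(V)$ is at most $q'N_t(V)+CN_t(f^\circ)$. So $\mathbb EN_t(V)\le Ce^t$. By monotonicity and Borel–Cantelli, $N_t(V)\le Ct^2e^t$ eventually. The variance rate of $N_t(g)$ is at most
$$C\|g\|_1^2\,n_t\big(1+N_t(f)/n_t\big)^2\le C\|g\|_1^2N_t(V).$$

On test functions with $\mu(g)=0$, the semigroup of $\mathcal A^\circ$ satisfies $\|\Gamma^\circ_ug\|_1\le Ce^{-cu}\|g\|_1$, where we may take $c<\frac12$. In (DM) this follows from the formula
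$$\Gamma^\circ_ug=e^{-u}P_ug-\int_u^\infty e^{-r}P_rg(0)\,dr .$$
In (FO) it is Lemma 1 with $\nu=\delta_0/m$ and $z=1$. Here the equations $\Pi(\mathcal A^\circ\mathbf 1_{\{k\}})=0$ force $\Pi$ to be proportional to $\mu$.

Take $g=\mathbf 1_{\{k\}}-\mu_k$. For $t\le x$, the process $e^{-t}N_t(\Gamma^\circ_{x-t}g)$ equals $O(e^{-cx})$ plus a martingale with second moment $O(e^{-2cx})$. Its absolute value therefore exceeds $e^{-cx/2}$ at some $t\le x$ with probability $O(e^{-cx})$.

Apply this for all $k\le e^{ci/4}$ and all $x$ in a grid of mesh $e^{-ci/4}$ in $[i,i+1]$. Interpolate using $\|\Gamma^\circ_ug-g\|\le Cu$ and the bound on $N_t(V)$. By Borel–Cantelli, eventually
$$|N_t(\mathbf 1_{\{k\}})-\mu_kN_t(1)|\le e^{t-ct/5}\quad\text{for all }k\le e^{ct/5}.$$
Split the sum in (4) at $k=R=e^{ct/20}$. It is $O(R^3e^{-ct/5}+t^2R^{2-q})$ plus the tail of $\mu(f^2)$ beyond $R$. By (3), the total is exponentially small in $t$. ∎

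We call $G_n$ *regular* if (4) holds. Then $\mu^n(f^2)\le C$. Moreover, by (3), any degree $k$ that occurs satisfies $f(k)^2/n\le n^{-6\eta}+C/f(k)$. Hence
$$\max_vf_v\le Cn^{1/2-3\eta}.\tag{5}$$

## 3. The Riccati equation

A *form* is a symmetric matrix $U=(U_{kl})_{k,l\ge0}$ with $\|U\|=\sum|U_{kl}|f(k)f(l)<\infty$. We write $U(g,g')=\sum U_{kl}g(k)g'(l)$.

Let $\beta(g)=\sum_k\mu_kf(k)g(k+1)$, so that $\beta(f)<\infty$ by (3). To $U$ and $p$ associate
$$\sigma=p\big(U(f,\cdot)+\beta\big),\qquad\nu=\delta_0+\theta\sigma,\qquad B_p(U)=\delta_0\otimes\sigma+\sigma\otimes\delta_0+\theta\,\sigma\otimes\sigma .$$
For test functions $g,g'$ put
$$F_p(U)(g,g')=U(Lg,g')+U(g,Lg')-U(g,g')+B_p(U)(g,g').$$

Write $x=\sigma(h_z)$ and $x'=\sigma(h_{1-z})$. By (2),
$$F_p(U)(h_z,h_{1-z})=\psi(z)-(x+x')/p+\phi(z)x'+\phi(1-z)x+\theta xx' .$$
Rearranging gives the key identity
$$\theta p^2F_p(U)(h_z,h_{1-z})=\big(1-p\nu(h_z)\big)\big(1-p\nu(h_{1-z})\big)-D_p(z).\tag{6}$$

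Let $\bar U_t$ solve $\dot{\bar U}=F_p(\bar U)$ with $\bar U_0=0$, in the mild sense:
$$\bar U_t(g,g')=\int_0^te^{-r}B_p(\bar U_{t-r})(P_rg,P_rg')\,dr.$$
The map $B_p$ is a continuous quadratic map on forms. So there is a unique maximal solution. It depends continuously on $p$, exists as long as it stays bounded, and satisfies the differential equation on test functions. Picard iteration shows that its entries are nonnegative and nondecreasing in $t$ and $p$.

**Lemma 3.** *If $p>p_c$, then $\|\bar U_t\|$ is unbounded on its interval of existence. If $p\le p_c$, then $\bar U_t$ increases to a form $U_*$ with $F_p(U_*)=0$. The associated measure $\nu_*$ satisfies $p\nu_*(h_\rho)=1$, where $\rho$ is the unique zero of $D_p$ in $(\gamma,\frac12]$. We have $\rho=\frac12$ exactly when $p=p_c$, and $\rho\uparrow\frac12$ as $p\uparrow p_c$.*

*Proof.* Abbreviate $\phi=\phi(\frac12)$ and $\psi=\psi(\frac12)$. Put $x_t=1-p\nu_t(h_{1/2})$, where $\nu_t$ is associated to $\bar U_t$. By (6) and monotonicity, $x_t^2\ge D_p(\frac12)$.

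Suppose $p<p_c$. Then $1>1-p\phi>p\sqrt{\theta\psi}$. So $D_p(\frac12)>0$ and $x_0=1-p\phi-\theta p^2\psi/2>0$. By continuity $x_t>0$ for all $t$. Letting $p\uparrow p_c$ gives $x_t\ge0$ at $p_c$ too.

Thus $\theta p^2\bar U_t(f,h_{1/2})\le1$ for $p\le p_c$. By (2), the solution is bounded and increases to a fixed point. Identity (6) becomes
$$D_p(z)=\big(1-p\nu_*(h_z)\big)\big(1-p\nu_*(h_{1-z})\big).\tag{7}$$
The function $z\mapsto p\nu_*(h_z)$ is continuous and strictly decreasing. It tends to $\infty$ as $z\downarrow\gamma$ and is at most $1$ at $\frac12$. So it equals $1$ at a unique $\rho\le\frac12$. For $z<\frac12$ the second factor in (7) is positive, which identifies $\rho$. Finally, $\rho$ is nondecreasing in $p$, and its limit as $p\uparrow p_c$ is a zero of $D_{p_c}$, hence equals $\frac12$.

Suppose $p>p_c$ and the solution is bounded. Then $x_\infty\le1-p\phi$ and $x_\infty^2=(1-p\phi)^2-\theta p^2\psi$. If $1-p\phi\le0$, these two statements contradict each other. If $1-p\phi>0$, the right side of the equation is negative, which is again impossible. ∎

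### Linearisation

Fix a reference value $p_*\le p_c$, with its $U_*,\sigma_*,\nu_*,\rho$. Apply Lemma 1 to the measure $p_*\nu_*$ and $z=\rho$. This defines $\mathcal A,\Gamma_t,\Pi,c_0$ for the rest of the paper. Put
$$h=h_\rho,\qquad h'=\partial_zh_z|_{z=\rho},\qquad\kappa=\Pi(f),\qquad c_*=\theta p_*^2\kappa^2 .$$

We have $\mathcal Ah_z=(z-\rho)h_z+(p_*\nu_*(h_z)-1)f$. Apply $\Pi$ and differentiate at $z=\rho$ to get
$$p_*\nu_*(h')=-1/\kappa.\tag{8}$$
When $p_*=p_c$, (7) and (8) give $D''_{p_c}(\frac12)=-2/\kappa^2$. Also $\theta\sigma_*(h)=1/p_c-\phi(\frac12)=\sqrt{\theta\psi(\frac12)}$. Hence
$$2\nu_*(h)\sigma_*(h)/p_c=\alpha/c_*.\tag{9}$$

For any $p$ and $Y=U_*-U$, expanding the quadratic term gives
$$-F_p(U)(g,g')=Y(\mathcal Ag,g')+Y(g,\mathcal Ag')-(1-2\rho)Y(g,g')+R(Y)(g,g'),\tag{10}$$
where
$$R(Y)=-\theta p_*^2\,Y(f,\cdot)\otimes Y(f,\cdot)+B_{p_*}(U)-B_p(U).$$
Let $(\mathcal T_uY)(g,g')=e^{-(1-2\rho)u}Y(\Gamma_ug,\Gamma_ug')$, and put $\bar Y=U_*-\bar U$. Differentiating $r\mapsto\mathcal T_{t-r}\bar Y_r$ on test functions gives, for $i\le t$,
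$$\bar Y_t=\mathcal T_{t-i}\bar Y_i+\int_i^t\mathcal T_{t-r}R(\bar Y_r)\,dr.\tag{11}$$

We measure forms on a small family of test functions. For $g\in\{1,f,h'\}$ and $u\ge0$, put $g^u=e^{c_0u}\Gamma_u(g-\Pi(g)h)$. By Lemma 1,
$$\Pi(g^u)=0,\qquad\|g^u\|_1+\|\partial_ug^u\|\le Ce^{-c_0u},\qquad\Gamma_rg^u=e^{-c_0r}g^{u+r}.\tag{12}$$
Let $\mathcal G$ consist of $h$ and all the $g^u$. Its linear span contains $1$, $f$ and $h'$. Define
$$|Y|=\sup_{g,g'\in\mathcal G}|Y(g,g')|,$$
and let $|Y|_0$ be the same supremum without the pair $(h,h)$. Then
$$|\mathcal T_uY|\le e^{-(1-2\rho)u}|Y|,\qquad|\mathcal T_uY|_0\le e^{-c_0u}|Y|_0.\tag{13}$$
For real $y$ we have $|Y-y\,\Pi\otimes\Pi|=\max(|Y|_0,|Y(h,h)-y|)$. On sets where $|Y|$ is bounded, $R$ is Lipschitz for $|\cdot|$ and
$$|R(Y)|\le C(|Y|^2+|p-p_*|).\tag{14}$$

**Lemma 4.** *Let $p=p_*$. If $p_*<p_c$, then $|\bar Y_t|$ decays exponentially. If $p_*=p_c$, then $|\bar Y_t-(c_*t)^{-1}\Pi\otimes\Pi|=O(t^{-2}\log t)$.*

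*Proof.* Put $y=\bar Y(h,h)$. The entries of $\bar Y$ are nonnegative, so $y\asymp\bar Y(f,h)\asymp\|\bar Y\|$. By (10),
$$\dot y=-(1-2\rho)y-\theta p_*^2\bar Y(f,h)^2 .$$
This proves the first claim. At $p_c$ it gives $y\asymp1/(1+t)$. Then (11), (13) and (14) give $|\bar Y_t|_0=O(t^{-2})$. So $\bar Y(f,h)=\kappa y+O(t^{-2})$, and $\frac d{dt}(1/y)=c_*+O(1/t)$. Integrating proves the second claim. ∎

## 4. One step of the network

From now on, vertices arrive at rate $n$ in both models, according to an independent Yule clock. A quantity with one-step increment $\Delta$ has drift $n\mathbb E\Delta$ and variance rate $n\mathbb E\Delta^2$. Expectations in this section are conditional on the current state.

For a vertex set $A$ write $g(A)=\sum_{v\in A}g(Z_v)$. Let $\mathcal C(v)$ be the cluster of $v$. Define
$$U(g,g')=\frac1n\sum_{u\ne v,\ u\in\mathcal C(v)}g(Z_u)g'(Z_v),\qquad Q=n^{-3/2}\sum_{\mathcal C}f(\mathcal C)^3 .$$
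Note that $\|U\|=U(f,f)$, that $\sqrt nQ\ge c$, and that $f(\mathcal C)^2/n\le Q^{2/3}$ for each cluster.

If $A$ is a union of clusters, then after each step we replace it by the union of the clusters meeting it. Let $\Delta_A$ be the resulting increment of $g(A)$.

**Lemma 5.** *Suppose $G_n$ is regular and $\|U\|,\|g\|_1,\|g'\|_1\le M$. The following hold for any current configuration of open edges, with constants depending on $M$.*

*(a) $U(g,g')$ has drift $F_p(U)(g,g')+O(n^{-6\eta}+Q^{4/3})$ and variance rate $O(Q^2)$.*

*(b) If $A$ is a union of clusters with $f(A)^2\le Mn$, then*
$$n\mathbb E\Delta_A=(Lg)(A)+f(A)\big[p\nu(g)+O(n^{-6\eta}+f(A)^2/n)\big],\qquad n\mathbb E\Delta_A^2\le Cf(A)\sqrt nQ .$$

*(c) Let $g\ge f/M$ be nondecreasing. The drift of $\sum g(\mathcal C)^3$ is at most*
$$3\sum g(\mathcal C)^2\,n\mathbb E\Delta_{\mathcal C}+Cn .$$
*Fix $q\ge4$, and let $\sum'$ run over the clusters disjoint from $[I]$, for any $I\ge0$. The drift of $\sum'g(\mathcal C)^q$ is at most*
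$$\sum{}'g(\mathcal C)^{q-1}\big(qn\mathbb E\Delta_{\mathcal C}+C\sqrt nQ\big)+Cn .$$

*Proof.* Let $v_1,\dots,v_J$ be the endpoints of the new edges. Let $o_i$ be the indicator that edge $i$ is open, and put $a_i=f(\mathcal C(v_i))\ge f(0)$. Let $\mathsf m(u_1,\dots,u_l)$ be the expected number of tuples of distinct edges with endpoints $u_1,\dots,u_l$. Then, for $u\ne u'$,
$$\mathsf m(u_1,\dots,u_l)\le C_l\prod_j\frac{f_{u_j}}n,\quad \mathsf m(u)=(1+O(n^{-6\eta}))\frac{f_u}n,\quad \mathsf m(u,u')=(\theta+O(n^{-6\eta}))\frac{f_uf_{u'}}{n^2}.\tag{15}$$
In (DM) this follows from independence. In (FO), given the earlier edges of this step, an edge ends at $u$ with probability $(1+O(n^{-6\eta}))f_u/(mn)$, plus $O(1/n)$ if $u$ has already been chosen. This gives (15).

We have $\frac1n\sum f(\mathcal C)^2=\|U\|+\mu^n(f^2)\le C$. So (15) yields a *counting rule*: the mean of a sum, over distinct indices, of a product of weights is at most a constant times the product of the following costs.

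| weight of index $i$ | cost |
|---|---|
| $1$ or $a_i$ | $1$ |
| $a_i^2$ | $\sqrt nQ$ |
| $\mathbf 1\{v_i\in A\}$ | $f(A)/n$ |
| $a_i\mathbf 1\{v_i\in A\}$ | $f(A)^2/n$ |

The rule also applies with $A=\mathcal C(v_j)$, by summing over $v_i$ first. An extra factor $(1+J)^r$ costs only a constant, since it expands into further indices of weight $1$.

*(a)* Let $\Delta$ be the increment of $nU(g,g')$. Put $\mathcal C_i=\mathcal C(v_i)\setminus\{v_i\}$ and $b_i=g(\mathcal C_i)+g(Z_{v_i}+1)$, and define $b_i'$ likewise from $g'$. If no two edges hit the same cluster, $\Delta$ equals
$$\Delta^0=\sum_i\big[\nabla g(Z_{v_i})g'(\mathcal C_i)+g(\mathcal C_i)\nabla g'(Z_{v_i})\big]+\sum_io_i\big[g(0)b_i'+b_ig'(0)\big]+\sum_{i\ne j}o_io_jb_ib_j'.$$
By (15) and (4),
$$\mathbb E\Delta^0=F_p(U)(g,g')+U(g,g')+O(n^{-6\eta}+Q^{4/3}).$$
The last error accounts for the terms with $u=u'$, which are bounded by $Cn^{-2}\sum f(\mathcal C)^4\le CQ^{4/3}$.

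Since $g$ and $g'$ are Lipschitz, we always have $|\Delta|,|\Delta^0|\le CW$, where
$$W=1+\sum_ia_i+\sum_{i\ne j}a_ia_j .$$
Consider $\mathbb E\big[W\sum_{i\ne j}\mathbf 1\{v_i\in\mathcal C(v_j)\}\big]$. A term in which $i$ or $j$ carries no weight $a$ costs at most $\max f(\mathcal C)/n\le Cn^{-1/2}$. The remaining term costs $n^{-2}\sum f(\mathcal C)^4$. Hence $\mathbb E|\Delta-\Delta^0|\le C(n^{-1/2}+Q^{4/3})$.

In $W^2$ at most two indices carry a weight $a^2$. Therefore
$$\mathbb E[(1+J)^rW^2]\le C_r\,nQ^2.\tag{16}$$
The increment of $U(g,g')$ is $(\Delta-U(g,g'))/(n+1)$, and (a) follows.

*(b)* Unless two edges hit the same cluster or both hit $A$, the increment $\Delta_A$ equals
$$\Delta_A^0=\sum_i\mathbf 1\{v_i\in A\}\Big[\nabla g(Z_{v_i})+o_i\Big(g(0)+\sum_{j\ne i}o_jb_j\Big)\Big].$$
By (15), $n\mathbb E\Delta_A^0$ has the stated form.

Both $|\Delta_A|$ and $|\Delta_A^0|$ are at most $C\sum_i\mathbf 1\{v_i\in A\}(1+\sum_{j\ne i}a_j)$. Multiply this bound by the number of exceptional pairs of edges. If the exceptional pair is $\{i,j\}$, the cost is $f(A)^3/n^2$. Otherwise the pair contains a new index, and the cost is $Cn^{-1/2}f(A)/n$. This proves the drift formula.

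The same bound and the counting rule give, for every $r$,
$$n\mathbb E[(1+J)^r\Delta_A^2]\le C_rf(A)\sqrt nQ.\tag{17}$$

*(c)* A changed cluster has $g$-value $x_1+\dots+x_l+d$. Here the $x_j$ are the values of its old pieces, and $0\le d\le C(1+J)$. Expand the cube. The terms containing some $x_j^2$ sum to $\sum_j(x_j^3+3x_j^2\Delta_j)$, where $\Delta_j$ is the increment of the $j$th piece. All other terms are multilinear in the $x_j$, so their total mean is $O(1)$ by the counting rule. This proves the first bound.

For the second bound, attribute each new cluster to its old piece $\mathcal C$ of largest $g$-value. An isolated new vertex contributes $g(0)^q$. For the chosen piece, $\Delta_{\mathcal C}\le C(1+J)g(\mathcal C)$, so
$$(g(\mathcal C)+\Delta_{\mathcal C})^q-g(\mathcal C)^q\le qg(\mathcal C)^{q-1}\Delta_{\mathcal C}+C(1+J)^qg(\mathcal C)^{q-2}\Delta_{\mathcal C}^2 .$$
The right side is nonnegative for every cluster, so we may sum it over all old clusters disjoint from $[I]$. Now apply (17). ∎

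## 5. Following the equation

Start the clock at $t=0$ when there are $K$ vertices. The *reset process* is obtained by declaring all edges of $G_K$ closed. It has the same degrees as the original process, and $U_0=0$. Write $Y_t=U_*-U_t$.

Call time $t$ *regular* if $G_{n_t}$ is regular and $\frac12\le n_t/(Ke^t)\le2$. By Doob's inequality, the second condition holds for all $t$ with probability $1-O(1/K)$. Let $\Omega_K$ be the event that all times are regular. By Lemma 2, $\mathbb P(\Omega_K)\to1$ as $K\to\infty$.

**Lemma 6.** *Let $\tau$ be a stopping time such that every $t<\tau$ is regular, with $\|U_t\|\le M$ and $Q_t\le MK^{-\eta}(1+t)^{-3}$. Put $\delta_i=K^{-\eta/5}(1+i)^{-6/5}$. With probability $1-O(K^{-\eta})$, for all integers $i\ge0$ and all $t\in[i,i+1]$ with $t\le\tau$,*
$$\Big|Y_t-\mathcal T_{t-i}Y_i-\int_i^t\mathcal T_{t-r}R(Y_r)\,dr\Big|\le C\delta_i.\tag{18}$$

*Proof.* Call the form on the left $E_t$; we may assume $t>i$. For $g,\tilde g\in\{1,f,h'\}$ and $x,\tilde x\ge i$, consider the process
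$$r\mapsto e^{(1-2\rho+2c_0)(r-i)}\,Y_r(g^{x-r},\tilde g^{\tilde x-r}),\qquad i\le r\le\min(i+1,x,\tilde x,\tau).$$
By (10), (12) and Lemma 5(a), $E_t(g^{x-t},\tilde g^{\tilde x-t})$ equals a bounded multiple of the martingale part of this process at time $t$, plus $O(\delta_i)$. The martingale has second moment at most $CK^{-2\eta}(1+i)^{-6}$. Pairs involving $h$ are treated in the same way, with fewer parameters.

Let $x$ and $\tilde x$ range over a grid of mesh $\delta_i$ in $[i,\,i+2+c_0^{-1}\log(1/\delta_i)]$. By Doob's inequality, the probability that any of these martingales, for any $i$, exceeds $\delta_i$ in absolute value is at most
$$C\sum_i\delta_i^{-4}\big(1+\log(1/\delta_i)\big)^2K^{-2\eta}(1+i)^{-6}=O(K^{-\eta}).$$

By (12), every $g^u$ is within $C\delta_i$, in the norm $\|\cdot\|$, of $0$ or of some $g^{x-t}$ with $x\ge t$ on the grid. Outside the exceptional event we therefore have $|E_t|\le C\delta_i(1+\|E_t\|)$. Finally, even at $t=\tau$,
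$$\|E_t\|\le C+U_t(f,f)\le C(1+|Y_t|)\le C(1+|E_t|).$$
For large $K$ this gives (18). ∎

**Lemma 7.** *Suppose $\bar U$ exists on $[0,t_0]$ and $\|\bar U_{t_0}\|\le M-1$. On $\Omega_K$, outside an event of probability $O(K^{-\eta})$, the reset process satisfies*
$$|U_t-\bar U_t|\le CK^{-\eta/5},\qquad\|U_t\|\le M,\qquad Q_t\le K^{-2\eta}\qquad(t\le t_0).$$
*The constants depend on $t_0$ and $M$, but not otherwise on $p$.*

*Proof.* Stop at time $t_0$, or earlier if regularity or one of the last two bounds fails. By (5), $Q_0\le CK^{-3\eta}$ when $G_K$ is regular. By Lemma 5(b,c) with $g=f$, the drift of $\sum f(\mathcal C)^3$ is at most $C\sum f(\mathcal C)^3$. By (1), the bound on $Q$ fails with probability $O(K^{-\eta})$.

Lemma 6, (11) and Gronwall's inequality give the first bound up to and including the stopping time. Since $\|U_t\|=U_t(f,f)$, the second bound then cannot fail for large $K$. ∎

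## 6. Control at all later times

We treat parts (i)–(iii) together. An *admissible pair* $(p,T)$ consists of a retention probability and a time horizon, in one of two regimes.

* **Subcritical regime.** Here $p=p_*<p_c$ and $T=\infty$. Put $s_t=e^{(1/2-\rho)t}$, and fix $b\in(1,3]$ with $b(\frac12-\rho)<\frac12$.
* **Critical regime.** Here $p_*=p_c$, and we write $\omega^2=\alpha(p-p_c)\in\mathbb R$. Either $p=p_c$ and $T=\infty$, or $\omega^2T^2$ lies in a fixed compact subset of $(-\infty,\pi^2)$. Put $s_t=\sin(\omega t)/\omega$, read as $t$ when $\omega=0$, and $b=3$.

In both regimes let
$$w_t=\dot s_t/s_t,\qquad z_t=\tfrac12-w_t,\qquad\ell_t=\sqrt{Ke^t}/s_t,\qquad\xi_t(A)=h_{z_t}(A)/\ell_t .$$
Thus $\dot\ell_t/\ell_t=z_t$. Put $y^\circ_t=0$ in the subcritical regime and $y^\circ_t=w_t/c_*$ in the critical regime. In the latter, $s_t\asymp t$ and $\dot w=-w^2-\omega^2$.

Uniformly over admissible pairs and $1\le t\le T$,
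$$|z_t-\rho|+|y_t^\circ|+s_t^{-1}\le\frac Ct,\qquad|\dot z_t|+|p-p_*|+s_t^{1-b}\le\frac C{t^2},\qquad s_t^{-b}\le\frac C{t^3}.\tag{19}$$
We use $\xi_t$ only for $t$ so large that $z_t$ stays in a compact subset of $(\gamma,\infty)$.

**Proposition 8.** *For every $\varepsilon>0$ there are $t_0$, $T_0$, $K\ge3$ and $C_0$ with the following property. For each admissible pair with $T\ge T_0$, with probability at least $1-\varepsilon$, the original process satisfies, for all $t\in[t_0,T]$,*
$$t\text{ is regular},\qquad|Y_t-y_t^\circ\,\Pi\otimes\Pi|\le C_0t^{-11/10},\qquad Q_t\le C_0s_t^{-b}.\tag{20}$$

We first record some consequences of (20). They hold for both the original and the reset process, with constants depending on $C_0$.

Under (20), $\|U_t\|$ is bounded, and the measure $\nu_t$ associated to $U_t$ satisfies
$$p\nu_t(g)=p_*\nu_*(g)-\theta p_*^2Y_t(f,g)+O(t^{-2}\|g\|).$$
It follows that
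$$\sup_{g\in\mathcal G}|p\nu_t(g)-p_*\nu_*(g)|\le C/t,\qquad p\nu_t(h_{z_t})=1+O(t^{-11/10}).\tag{21}$$
Only the second statement in the critical regime needs an argument. There $h_{z_t}=h-w_th'+O(t^{-2})$ in $\|\cdot\|$. By (8),
$$p\nu_t(h_{z_t})=1+w_t/\kappa-\theta p_c^2\kappa y^\circ_t+O(t^{-11/10}),$$
and the two middle terms cancel.

Let $A$ be a union of clusters with $f(A)^2/n\le Ct^{-2}$. Every single cluster satisfies this, because $Q_t^{2/3}\le Ct^{-2}$. By Lemma 5(b), (2), (19) and (21),
$$\xi_t(A)\text{ has drift }O(t^{-11/10})\,\xi_t(A)\text{ and variance rate }O(t^{-2})\,\xi_t(A).\tag{22}$$

*Proof of Proposition 8.* We first treat the reset process. We choose a large integer $t_0$, then $T_0$, then $K$. Constants written $C$ do not depend on these choices.

By Lemma 4, continuity of $\bar U$ in $p$, and Lemma 7, we can arrange that with probability as close to one as we wish,
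$$|Y_{t_0}-y^\circ_{t_0}\Pi\otimes\Pi|\le t_0^{-6/5},$$
and all $t\le t_0$ are regular with $\|U_t\|\le\|U_*\|+2$ and $Q_t\le K^{-2\eta}$. Stop the process if any of this fails. After $t_0$, stop at $T$, at the first irregular time, or when one of the bounds
$$|Y_t-y_t^\circ\Pi\otimes\Pi|\le t^{-11/10},\qquad Q_t\le K^{-\eta}s_t^{-b}\tag{23}$$
fails. Call the stopping time $\tau$. For large $K$, Lemma 6 applies to it. We show that, with probability close to one, both bounds in (23) hold with an extra factor $\frac12$ on $[t_0,\tau]$.

*Step 1: the third moment.* Let $X_t=s_t^{b-3}\sum\xi_t(\mathcal C)^3$. At regular times $X_t\asymp s_t^bQ_t$. The factor $s_t^{b-3}$ is nonincreasing. By Lemma 5(c) and (22), the drift of $X$ is at most
$$Ct^{-11/10}X_t+Cs_t^b(Ke^t)^{-1/2}.$$
The second term has integral $O(K^{-1/2})$, and $X_{t_0}\le Cs_{t_0}^bK^{-2\eta}$. By (1), the improved bound on $Q$ fails with probability tending to $0$ as $K\to\infty$.

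*Step 2: the stable directions.* By (14) and (19), $|R(Y_t)|\le Ct^{-2}$ for $t_0\le t<\tau$. So (13) and (18) give
$$|Y_t|_0\le e^{-c_0(t-i)}|Y_i|_0+Ci^{-6/5}\qquad(t_0\le i\le t\le\min(i+1,\tau)).$$
Iterating yields $|Y_t|_0\le Ct^{-6/5}$ on $[t_0,\tau]$. In the subcritical regime $1-2\rho>0$, and the same argument gives $|Y_t|\le Ct^{-6/5}$.

*Step 3: the neutral direction.* In the critical regime put $y_t=Y_t(h,h)$. Step 2 gives $Y_t(f,h)=\kappa y_t+O(t^{-6/5})$. By (9),
$$\big(B_{p_c}(U_t)-B_p(U_t)\big)(h,h)=-\omega^2/c_*+O(t^{-3}).$$
By (10) and Lemma 5(a), $y_t$ therefore has drift
$$-c_*y_t^2-\omega^2/c_*+O(t^{-11/5})$$
and variance rate $O(K^{-2\eta}t^{-6})$. The function $y^\circ$ solves the same equation without error or noise.

Put $d_t=y_t-y_t^\circ$. By (23), $d_t^2\le t^{-11/5}$, so $d_t$ has drift $-2w_td_t+O(t^{-11/5})$. Hence $s_t^2d_t$ has drift $O(t^{-1/5})$ and variance rate $O(K^{-2\eta}t^{-2})$. With probability $1-O(K^{-2\eta})$, its martingale part stays below $1$ in absolute value. Then $|s_t^2d_t|\le Ct^{4/5}$, that is, $|d_t|\le Ct^{-6/5}$.

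*Step 4: conclusion.* In both regimes $|Y_t-y_t^\circ\Pi\otimes\Pi|\le Ct^{-6/5}$ on $[t_0,\tau]$. This is at most $\frac12t^{-11/10}$ if $t_0$ is large enough. By right-continuity, (23) cannot fail first. So with probability at least $1-\varepsilon$, all times are regular and (23) holds on $[t_0,T]$.

The original clusters arise from the reset ones by merging some of the at most $K$ clusters that meet $[K]$. This multiplies $Q_t$ by at most $K^2$. It changes $U_t$ by at most $K^2Q_t^{2/3}\le CK^2t^{-2}$ in norm. Thus (20) holds with a constant $C_0$ depending on $K$. ∎

## 7. Cluster sizes: proof of (i)–(iii)

Fix $\varepsilon$ and the constants of Proposition 8, and work with the original process. Now let $\tau$ be the first time $t\ge t_0$ at which (20) fails, or $T$ if there is none. All limits in the next two lemmas are uniform over admissible pairs. For a vertex set $A$, let $A_t$ be the union of the clusters meeting $A$ at time $t$.

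**Lemma 9.** *Fix $M,\delta>0$. Uniformly over vertex sets $A$ determined at time $t_1$, as $t_1\to\infty$,*
$$\mathbb P\Big(\xi_{t_1}(A_{t_1})\le M,\ \sup_{2t_1\le t<\tau}\Big|\frac{|A_t|}{\ell_t}-\Pi(1)\,\xi_{t_1}(A_{t_1})\Big|>\delta\Big)\to0 .$$

*Proof.* Stop also when $\xi_t(A_t)>M+1$. Before that, $f(A_t)^2/n\le Cs_t^{-2}\le Ct^{-2}$, so (22) applies. The drift and variance rate in (22) are integrable. Hence the maximal change of $\xi_t(A_t)$ after $t_1$ tends to $0$ in probability, and the extra stopping occurs with vanishing probability. Also $h(A_t)/\ell_t=\xi_t(A_t)+O(1/t)$.

It remains to show that $\bar g(A_t)/\ell_t$ is uniformly small, where $\bar g=1-\Pi(1)h$. For $x\ge2t_1$ consider the stopped process
$$X^x_r=(\Gamma_{x-r}\bar g)(A_r)/\ell_r,\qquad t_1\le r\le x.$$
It starts at $O(e^{-c_0t_1})$. By Lemma 5(b), (12), (19) and (21), its drift is $O(e^{-c_0(x-r)}/r)$ and its variance rate is $O(e^{-2c_0(x-r)}r^{-2})$. So $X^x$ equals $O(1/t_1)$ plus a martingale with second moment $O(x^{-2})$.

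Fix $\delta'>0$, and let $x\ge2t_1$ run through $\delta'\mathbb N$. With probability $1-O(\delta'^{-3}/t_1)$, all these martingales stay below $\delta'$ in absolute value. For $t\in[x-\delta',x]$ we have $|X^x_t-\bar g(A_t)/\ell_t|\le C\delta'$. Since $\delta'$ is arbitrary, the lemma follows. ∎

**Lemma 10.** *The variables $\sup_{t_0\le t<\tau}\max_{\mathcal C}\xi_t(\mathcal C)$ are tight. Moreover, with $I=\lfloor2Ke^{t_1}\rfloor$,*
$$\sup_{t_1\le t<\tau}\ \max_{\mathcal C\cap[I]=\emptyset}\xi_t(\mathcal C)\to0\quad\text{in probability as }t_1\to\infty .$$

*Proof.* Let $X_t=\sum'\xi_t(\mathcal C)^q$, as in Lemma 5(c), and put $r_t=s_t^{1-b}\le Ct^{-2}$. By (20), $\sqrt nQ_t/\ell_t\le Cr_t$. So Lemma 5(c) and (22) bound the drift of $X$ by
$$Ct^{-11/10}X_t+Cr_t\sum{}'\xi_t(\mathcal C)^{q-1}+Ce^t\ell_t^{-q}.$$
Separating the cases $\xi\ge r^{1/4}$ and $\xi<r^{1/4}$ gives
$$r\xi^{q-1}\le r^{3/4}\xi^q+r^{(q+1)/4}\xi^2 .$$
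Also $\sum\xi_t(\mathcal C)^2\le Cs_t^2$. Hence the drift is at most
$$Ct^{-11/10}X_t+Cs_t^{2-(b-1)(q+1)/4}+Ce^t\ell_t^{-q}.$$
For $q$ large, the last two terms are $O(t^{-2})$.

For the first claim, apply (1) from time $t_0$ with $I=0$. For the second, apply it from time $t_1$, at which $X_{t_1}=0$ if $t_1<\tau$. ∎

**Convergence.** For a fixed finite set $A$, Lemmas 9 and 10 show that the oscillation of $|A_t|/\ell_t$ on $[t_2,\tau)$ tends to $0$ in probability as $t_2\to\infty$.

Let $\Sigma_i(t)$ be the total size of the $i$ largest clusters. It differs from
$$\max\{|A_t|:A\subset[I],\ |A|\le i\}$$
by at most $i$ times the size of the largest cluster disjoint from $[I]$. Since $|\mathcal C|\le C\ell_t\xi_t(\mathcal C)$, Lemma 10 gives, for every $\delta>0$,
$$\lim_{t_2\to\infty}\ \sup_{(p,T)}\ \mathbb P\Big(\operatorname*{osc}_{t_2\le t<\tau}\frac{\Sigma_i(t)}{\ell_t}>\delta\Big)=0.\tag{24}$$

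Take $p=p_*$ and $T=\infty$. The oscillations are monotone in $t_2$. So on $\{\tau=\infty\}$, all the ratios $\Sigma_i(t)/\ell_t$ and $|\mathcal C_t(v)|/\ell_t$ converge almost surely to finite limits.

The Yule martingale $n_te^{-t}$ has a positive finite limit. Hence $\ell_t$ is asymptotic to a positive random multiple of $n_t^\rho$ if $p<p_c$, and of $\sqrt{n_t}/\log n_t$ if $p=p_c$. Since $\mathbb P(\tau=\infty)\ge1-\varepsilon$ and $\varepsilon$ is arbitrary, the limits in (i) and (ii) exist and are finite almost surely.

**Positivity.** Fix $\delta>0$. At a time $t_1<\tau$ we have
$$\sum\xi_{t_1}(\mathcal C)\ge cs_{t_1}\sqrt{n_{t_1}},\qquad\sum\xi_{t_1}(\mathcal C)^2\le Cs_{t_1}^2,$$
and $s_{t_1}=o(\sqrt{n_{t_1}})$. For large $t_1$, the clusters with $\xi_{t_1}(\mathcal C)\le\delta$ therefore have total mass greater than $\delta$. Choose a union $A$ of them with $\xi_{t_1}(A)\in[\delta,2\delta]$.

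By Lemma 9, on $\{\tau=\infty\}$ and outside an event of probability $o(1)$, the ratio $|A_t|/\ell_t$ eventually stays in $[\Pi(1)\delta/2,\,3\Pi(1)\delta]$. As $A$ is finite, some $v\in A$ then satisfies
$$0<\lim_t|\mathcal C_t(v)|/\ell_t\le3\Pi(1)\delta .$$
Let $t_1\to\infty$, and then $\delta\to0$ along a sequence. Almost surely on $\{\tau=\infty\}$, these limits take infinitely many distinct positive values. Vertices with different limits never share a cluster. Hence every $\zeta_i$ is positive.

**The remaining claims in (i) and (ii).** By Lemma 10, almost surely on $\{\tau=\infty\}$, for each $\delta>0$ there is an $I$ such that all clusters disjoint from $[I]$ eventually have size at most $\delta\ell_t$. This gives $\zeta_i\to0$. Since $\zeta_1>0$, it also gives a finite set that meets every largest cluster.

Finally, $\chi(n_t,p)=1+U_t(1,1)$. By (20),
$$\chi(n_t,p)=1+U_*(1,1)-\Pi(1)^2y_t^\circ+O(t^{-11/10}).\tag{25}$$
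So $\chi(p_*)=1+U_*(1,1)$. This completes the proof of (i) and (ii).

**The window.** The pairs $(p_n,\log n)$ and $(p_c,\infty)$ are admissible for large $n$. Run both with the same graph, labels and clock, and mark quantities for the first pair by a superscript $(n)$. With probability at least $1-2\varepsilon$, both satisfy (20) up to their horizons. On that event, the arrival time $t(n)$ of vertex $n$ satisfies $\log n-O(1)\le t(n)<\log n$; here we use $K\ge3$.

For fixed $t_2$, the two open subgraphs agree at time $t_2$ with probability tending to $1$. Also $\ell^{(n)}_{t_2}\to\ell_{t_2}$. Applying (24) to both processes and letting $t_2\to\infty$, we get for every $\delta>0$
$$\limsup_n\mathbb P\Big(\Big|\frac{\Sigma_i^{(n)}(t(n))}{\ell^{(n)}_{t(n)}}-\frac{\Sigma_i(t(n))}{\ell_{t(n)}}\Big|>\delta\Big)\le2\varepsilon .$$
Moreover,
$$\frac{\ell^{(n)}_{t(n)}}{\ell_{t(n)}}=\frac{t(n)}{s^{(n)}_{t(n)}}\to\frac{\sqrt\lambda}{\sin\sqrt\lambda},\qquad w^{(n)}_{t(n)}\log n\to\sqrt\lambda\cot\sqrt\lambda .$$
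Since $\varepsilon$ is arbitrary, part (ii) now gives the first limit in (iii). Equation (25) gives the second, with $c_\chi=\Pi(1)^2/c_*$. ∎

## 8. The supercritical phase: proof of (iv)

Let $p>p_c$ and take $p_*=p_c$. For $R\ge1$ put
$$\chi_R(n)=\frac1n\sum_{\mathcal C}f(\mathcal C)\min(f(\mathcal C),R).$$

**Step 1.** *For every $M_1$ there is an $R$ such that almost surely $\chi_R(n)\ge M_1$ for all large $n$.*

By Lemma 3, choose $t_0$ with $8M_1+2\le\|\bar U_{t_0}\|<\infty$. Consider the reset process, stopped as in the proof of Lemma 7. By (3), we can choose $q\in(2,2+\eta]$ with $\mu(f^q)<\infty$. Put $\Phi=\sum f(\mathcal C)^q$. If $G_K$ is regular, (4) and (5) give $\Phi_0\le CK$.

Attributing each changed cluster to its largest piece gives
$$0\le\Delta\Phi\le C(1+J)^q\Big(1+\sum_ia_i^{q-1}\Big(1+\sum_{j\ne i}a_j\Big)\Big)\le Cn^{(q-2)/2}(1+J)^qW .$$
By (15), the drift of $\Phi$ is at most $C\Phi$. By (16), its variance rate is at most $Cn^qQ^2\le CK^{2-3\eta}$.

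Now apply Doob's inequality, Gronwall's inequality and Lemma 7. On $\Omega_K$, outside an event of probability $O(K^{-\eta})$, we have $\Phi_{t_0}\le CK$ and $\|U_{t_0}\|\ge8M_1+1$. At time $t_0$ the reset process then satisfies
$$\chi_R\ge\|U_{t_0}\|-R^{2-q}\Phi_{t_0}/n_{t_0}\ge8M_1,$$
for a large $R$ that does not depend on $K$.

The quantity $n\chi_R(n)$ does not decrease when $n$ grows or edges are opened. So the original process has $\chi_R(n)\ge M_1$ for all $n\in[2Ke^{t_0},4Ke^{t_0}]$. Take $K=2^i$. The exceptional probabilities, including those for the clock, are summable. Borel–Cantelli and Lemma 2 complete the step.

**Step 2.** Let $X_n=f(\mathcal C(1))$ in $G_n$. Suppose $G_n$ is regular, $\chi_R(n)\ge M_1$ and $X_n\le n/R$. Then the clusters other than $\mathcal C(1)$ contribute at least $M_1-1$ to $\chi_R(n)$.

For $u\notin\mathcal C(1)$, consider the following event: the new vertex has an open edge to $\mathcal C(1)$, and its first edge to a vertex outside $\mathcal C(1)$ is open and ends at $u$. These events are disjoint. Each has probability at least $c_1X_nf_u/n^2$, where $c_1$ does not depend on $M_1$ or $R$. In (FO), use the first two edges. In (DM), order edges by their endpoints, and use independence together with $\prod_v(1-f_v/n)\ge c$.

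Choose $M_1=1+16/c_1$. Then
$$\mathbb E\big[\min(X_{n+1}-X_n,R)\mid\text{past}\big]\ge16X_n/n .$$

Let $N=2^i$, and let $H_N$ be the sum over $N\le n<2N$ of the conditional means on the left. Almost surely, for large $i$, either $X_{2N}>N/R$ or $H_N\ge8X_N$. Since $e^{-x}\le1-x/2$ on $[0,1]$, the usual exponential supermartingale gives
$$\mathbb P\big(H_N\ge8X_N,\ X_{2N}<4X_N\mid\text{past at }N\big)\le e^{-X_N/R}.$$

Vertex $1$ receives an open edge at step $n$ with conditional probability at least $c/n$. So $X_N\ge c\log N$ eventually, and the bounds above are summable in $i$. By the conditional Borel–Cantelli lemma,
$$X_{2N}\ge\min(4X_N,\,N/R)\quad\text{for all large }i.$$
Hence $\liminf X_n/n\ge1/(4R)$. By Cauchy–Schwarz, $|\mathcal C(1)|\ge X_n^2/(n\mu^n(f^2))$, which proves (iv). ∎
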